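\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Invariant hypersurfaces of outer billiards]{A short proof of the Berezovik--Bialy theorem on invariant hypersurfaces of outer billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berezovik and Bialy proved that the outer billiard around a $C^1$-smooth symplectically self-polar convex body has a star-shaped invariant hypersurface filled with centrally symmetric $4$-periodic orbits. They also proved a converse for $C^2$-smooth bodies. We give a shorter proof, which needs neither algebraic topology nor positivity of curvature. The hypersurface is the image of the boundary of the body under a homogeneous homeomorphism of $\R^{2n}$, and this map is invertible because a strictly convex coercive function has exactly one critical point. The converse follows from a single inequality, valid in class $C^1$. This answers a question of Berezovik and Bialy.
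\end{abstract}

\maketitle

\section{Introduction}

Outer billiards in $\R^{2n}$ were introduced by Tabachnikov~\cite{Tab}. In the plane, the tables bounded by Radon curves have an invariant curve of $4$-periodic points; see \cite{BBT,FT}. Berezovik and Bialy~\cite{BB} extended this fact to all even dimensions and thereby found the first non-trivial invariant hypersurfaces of multi-dimensional outer billiards.

Their tables are defined as follows. Let $\omega$ be the standard symplectic form, and let $X\subset\R^{2n}$ be a convex body whose interior contains the origin. Put
\[
X^\omega=\{y\in\R^{2n}:\ \omega(x,y)\le 1\ \text{ for all } x\in X\}.
\]
Following~\cite{BK}, call $X$ \emph{symplectically self-polar} if $X^\omega=X$. Such a body satisfies $X=-X$ (\cite[Lemma 3.1]{BK}). Indeed, for $x,y\in X$ we have $\omega(y,-x)=\omega(x,y)\le1$, so $-x\in X^\omega=X$.

The main result of~\cite{BB} says that the outer billiard around a $C^1$-smooth symplectically self-polar body has an invariant hypersurface $Y$ made of centrally symmetric $4$-periodic orbits, and that a converse holds in class $C^2$. We reprove it, with all the accompanying statements on the shape and smoothness of $Y$, in Theorems~\ref{thm:orbits}, \ref{thm:converse}, \ref{thm:surface} and Corollary~\ref{cor:lines}. The result is recalled in the recent papers \cite{ACT,Ber}, but we know of no proof other than the original one.

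Checking the orbits is immediate, and we do it as in~\cite{BB}. The work lies in showing that they fill a hypersurface, and this is the part we simplify. In~\cite{BB} it takes the Jordan--Brouwer theorem, a winding number, a symplectic splitting followed by a system of inequalities in four unknowns, a proof that the curvature is positive, and a further computation for radial transversality. Here these steps are replaced by Lemma~\ref{lem:homeo}, which produces a homogeneous homeomorphism of $\R^{2n}$ carrying $\partial X$ to $Y$. The properties of $Y$ are then inherited from $\partial X$. Our proof of the converse differentiates the boundary only once, which settles \cite[Question 6.3]{BB}. In the last section the same method is applied to non-smooth bodies, settling \cite[Question 6.5]{BB}.

Several ingredients have earlier sources. The homogeneous map $f$ used below is the normality map of Horv\'ath, L\'angi and Spirova~\cite[Section 4]{HLS}, and the identity $f\circ f=-\id$ appears in \cite{HLS,BB}. Lemma~\ref{lem:homeo} solves an equation of the type ``gradient of a convex function plus a skew-symmetric operator''. Such equations fall under Minty's theory of monotone operators~\cite{Min}, and the function we minimize is an instance of Ghoussoub's self-dual functionals~\cite{Gho}. We use no theorem from these papers: in our situation a symmetry of the critical point equations is enough.

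\section{Preliminaries}

Let $X=-X$ be a convex body in $\R^{2n}$ with $C^k$-smooth boundary, $k\ge1$. Write $\|\cdot\|$ for the norm with unit ball $X$ and $|\cdot|$ for the Euclidean norm. The function $H=\frac12\|\cdot\|^2$ is convex, of class $C^1$ on $\R^{2n}$, and of class $C^k$ away from the origin. Define $f\colon\R^{2n}\to\R^{2n}$ by
\[
dH_x=\omega(\,\cdot\,,f(x)).
\]
This map is continuous, it is $C^{k-1}$ away from the origin, and $f(tx)=tf(x)$ for all $t\in\R$.

Let $x\in\partial X$. Euler's identity gives $\omega(x,f(x))=1$, so the tangent hyperplane at $x$ is $\{\omega(\cdot,f(x))=1\}$. Hence $f(x)$ spans the characteristic line $\ker\omega|_{T_x\partial X}$. Since there is no other supporting hyperplane at $x$,
\begin{equation}\label{eq:support}
y=f(x)\quad\Longleftrightarrow\quad y\in X^\omega\ \text{ and }\ \omega(x,y)=1 .
\end{equation}
Thus on $\partial X$ our map agrees with the map $f$ of~\cite{BB}.

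\begin{lemma}\label{lem:f}
If $X$ is symplectically self-polar and $\partial X$ is $C^1$-smooth, then $f(\partial X)=\partial X$ and $f\circ f=-\id$ on $\R^{2n}$. Moreover, $H$ and $X$ are strictly convex.
\end{lemma}

\begin{proof}
Let $x\in\partial X$ and $y=f(x)\in X^\omega=X$. We have $-x\in X^\omega$ and $\omega(y,-x)=1$. So $y$ maximizes $\omega(\cdot,-x)$ on $X$, whence $y\in\partial X$, and $f(y)=-x$ by~\eqref{eq:support}. This and homogeneity give the first two claims. In particular, $x\mapsto dH_x$ is injective, so no tangent hyperplane touches the graph of $H$ twice. Therefore $H$ is strictly convex, and so is $X=\{H\le\frac12\}$.
\end{proof}

\section{4-Periodic trajectories}

We write the definition of the outer billiard~\cite{Tab} in terms of $f$. If $X$ is strictly convex and $\partial X$ is $C^1$-smooth, then each point outside $X$ has a unique expression $x-sf(x)$ with $x\in\partial X$ and $s>0$. The outer billiard map is the bijection of $\R^{2n}\setminus X$ given by
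\begin{equation}\label{eq:T}
T(x-sf(x))=x+sf(x).
\end{equation}
The midpoint $x$ is called the \emph{tangency point}. Two consecutive points of an orbit are never opposite, so a $4$-periodic orbit is centrally symmetric exactly when $T^2z=-z$ on it.

From now on let
\[
g=\id+f\colon\R^{2n}\to\R^{2n}.
\]

\begin{theorem}[{\cite[Theorem 3.1]{BB}}]\label{thm:orbits}
Let $X$ be symplectically self-polar with $C^1$-smooth boundary. Then $T\circ g=g\circ f$ on $\partial X$. Consequently, for each $x\in\partial X$ the points
\[
x+f(x),\qquad -x+f(x),\qquad -x-f(x),\qquad x-f(x),
\]
taken in this order, form a centrally symmetric $4$-periodic orbit. They are the vertices of a parallelogram of symplectic area $4$.
\end{theorem}

\begin{proof}
Put $y=f(x)\in\partial X$. By Lemma~\ref{lem:f} we have $g(x)=y-f(y)$, so $T(g(x))=g(y)$ by~\eqref{eq:T}. The four points are $g(f^j(x))$ for $j=0,1,2,3$, and $f^4=\id$. The area is $\omega(2x,2f(x))=4$.
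\end{proof}

The converse was proved in \cite[Theorem 3.2]{BB} for $C^2$-smooth boundaries.

\begin{theorem}\label{thm:converse}
Let $X=-X$ be a strictly convex body with $C^1$-smooth boundary. Assume that each point of $\partial X$ is a tangency point of a centrally symmetric $4$-periodic orbit. Then $X=\alpha X^\omega$ for some $\alpha>0$; equivalently, $X/\sqrt\alpha$ is symplectically self-polar.
\end{theorem}

\begin{proof}
For $x\in\partial X$ put $y=y(x)=f(x)/\|f(x)\|$ and $a(x)=\omega(x,y)>0$. The orbit tangent at $x$ contains the consecutive points $x-sf(x)$, $x+sf(x)$, $-x+sf(x)$ for some $s>0$. Its next tangency point is thus $sf(x)$, which has norm $1$ and so equals $y$. By~\eqref{eq:T}, $-x$ is a positive multiple of $f(y)$. Now~\eqref{eq:support}, applied at $x$ and at $y$, gives
\begin{equation}\label{eq:max}
\max_{v\in X}\omega(v,y)=a(x)=\max_{v\in X}\omega(x,v).
\end{equation}
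Take another point $x'\in\partial X$ and put $y'=y(x')$. By~\eqref{eq:max}, neither $\omega(x,y')$ nor $\omega(x',y)$ exceeds $\min\{a(x),a(x')\}$. Hence
\begin{equation}\label{eq:flat}
\begin{split}
|a(x)-a(x')|&\le a(x)+a(x')-\omega(x,y')-\omega(x',y)\\
&=\omega(x-x',\,y-y').
\end{split}
\end{equation}
Since $y(\cdot)$ is continuous, the last expression is $o(|x-x'|)$ as $x'\to x$. So $a$ has zero derivative along every $C^1$ path in $\partial X$, and it equals a constant $\alpha$. By~\eqref{eq:max} and homogeneity, $\max_{v\in X}\omega(v,u)=\alpha\|u\|$ for all $u\in\R^{2n}$. This says that $X^\omega=X/\alpha$.
\end{proof}

\begin{remark}
The constancy of $a$ is also the goal in~\cite{BB}, and in \cite{FT} for plane curves. There it is obtained by differentiating $y(x)$, which requires a second derivative of $\partial X$. The obstacle noted in \cite[Remark 3.3]{BB} is that a function may be non-constant on a connected set of its critical points. Inequality~\eqref{eq:flat} avoids it by using that the critical points in question are maxima in each variable.
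\end{remark}

\section{Invariant hypersurface}

In this section $X$ is symplectically self-polar with $C^1$-smooth boundary, and $Y=g(\partial X)$ is the union of the orbits from Theorem~\ref{thm:orbits}.

\begin{lemma}\label{lem:homeo}
The map $g$ is a homeomorphism of $\R^{2n}$. If $\partial X$ is $C^k$-smooth with $k\ge2$, then $g$ is a $C^{k-1}$-diffeomorphism of $\R^{2n}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $z\in\R^{2n}$. The function
\[
\Phi(u)=H(u)+H(z-u)-\omega(u,z)
\]
is strictly convex and tends to $+\infty$ at infinity, so it has exactly one critical point. Since $d\Phi_u=\omega(\cdot,f(u)-f(z-u)-z)$, this means that the system
\begin{equation}\label{eq:system}
u+v=z,\qquad f(u)-f(v)=z
\end{equation}
has exactly one solution $(u,v)$. As $f$ is odd and $f\circ f=-\id$, the substitution
\[
(u,v)\mapsto(-f(v),f(u))
\]
interchanges the two equations. It must therefore fix the solution. So $v=f(u)$ and $g(u)=z$. Conversely, if $g(u)=z$, then $(u,f(u))$ solves~\eqref{eq:system}. Thus $g$ is bijective. Being continuous and homogeneous, it satisfies $|g(x)|\ge c|x|$ for some $c>0$. Hence it is proper, and so it is a homeomorphism.

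Now let $k\ge2$, $x\ne0$ and $A=df_x$. The form $\omega(\eta,A\xi)=d^2H_x(\eta,\xi)$ is symmetric and positive semidefinite, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:null}
\omega(\xi,A\xi)=0\quad\Longrightarrow\quad A\xi=0.
\end{equation}
If $dg_x(\xi)=0$, then $A\xi=-\xi$, and~\eqref{eq:null} yields $\xi=0$. The inverse function theorem completes the proof.
\end{proof}

\begin{theorem}[{\cite[Lemma 4.1, Theorem 4.2]{BB}}]\label{thm:surface}
The set $Y$ is a $T$-invariant topological sphere which meets each ray from the origin exactly once. It bounds the star-shaped body $g(X)$, whose interior contains $X$. If $\partial X$ is $C^k$-smooth with $k\ge2$, then $Y$ is an embedded $C^{k-1}$ hypersurface transversal to all rays from the origin.
\end{theorem}

\begin{proof}
Invariance follows from Theorem~\ref{thm:orbits}. The sphere $\partial X$ bounds $X$ and crosses each ray from the origin once, transversally. Since $g$ is homogeneous, it permutes these rays, and Lemma~\ref{lem:homeo} transfers the stated properties from $\partial X$ to $Y$. Finally, $X$ is connected, contains the interior point $0$ of $g(X)$, and misses $Y=\partial g(X)$ by strict convexity. So $X$ lies in the interior of $g(X)$.
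\end{proof}

This completes the proof of the main result. For completeness we also recover the description of how $Y$ meets the characteristic tangent lines of $X$.

\begin{corollary}[{\cite[Lemma 4.3]{BB}}]\label{cor:lines}
For $x\in\partial X$, the line $x+\R f(x)$ meets $Y$ only at the points $x\pm f(x)$. If $\partial X$ is $C^2$-smooth, both intersections are transversal.
\end{corollary}

\begin{proof}
We have $x\notin Y$. Since $y-f(y)=g(-f(y))$, each of the maps $\id\pm f$ parametrizes $Y$ by $\partial X$. By the uniqueness preceding~\eqref{eq:T}, a point $x-sf(x)$ with $s>0$ lies on $Y$ only if $s=1$. The same holds for its image $x+sf(x)$, because $T$ is bijective and $T(Y)=Y$.

In the $C^2$ case $f$ is a diffeomorphism of $\partial X$ by Lemma~\ref{lem:f}. A tangency of the line with $Y$ would give $f(x)=\xi\pm A\xi$ for some $\xi\in T_x\partial X$, where $A=df_x$. Then $\pm\omega(\xi,A\xi)=\omega(\xi,f(x))=0$, so $A\xi=0$ by~\eqref{eq:null}. Hence $\xi=0$ and $f(x)=0$, which is false.
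\end{proof}

\section{Discussion and open questions}

For a symplectically self-polar body with no smoothness assumption, Berezovik and Bialy define
\[
Y=\{x+y:\ x,y\in\partial X,\ \omega(x,y)=1\}
\]
and ask whether this set is a sphere \cite[Question 6.5]{BB}. The function $\Phi$ gives the answer. The following result is not needed for the proofs above.

\begin{theorem}
For every symplectically self-polar convex body $X$, radial projection maps $Y$ homeomorphically onto the unit sphere.
\end{theorem}

\begin{proof}
The set $Y$ is compact and does not contain $0$. So it is enough to show that each ray from the origin meets it exactly once.

Self-polarity means that $\|v\|=\max_{u\in X}\omega(u,v)$. Hence
\[
D(u,v):=H(u)+H(v)-\omega(u,v)\ge0,
\]
with equality exactly when $\omega(u,v)=\|u\|^2=\|v\|^2$, and $\min_u D(u,p)=0$ for every $p$. It follows that $\omega(\cdot,p)$ is a subgradient of $H$ at $u$ if and only if $D(u,p)=0$.

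Given $z\ne0$, let $u$ minimize $\Phi(u)=D(u,z-u)$ and put $v=z-u$. The subdifferential of a sum of finite convex functions is the sum of their subdifferentials \cite[Theorem 23.8]{Roc}. So there are $p,q$ with $D(u,p)=D(v,q)=0$ and $p-q=z$. Then $u+q=p-v$, and
\begin{align*}
D(u,v)+D(-q,p)&=\omega(u,p)+\omega(v,q)-\omega(u,v)+\omega(q,p)\\
&=\omega(u+q,\,p-v)=0.
\end{align*}
Therefore $D(u,v)=0$, so $u\neq0$ and $z/\|u\|\in Y$.

Suppose now that $x'+y'=t(x+y)$ with $t>0$, where $(x,y)$ and $(x',y')$ are pairs as in the definition of $Y$. The vectors $x'-tx$ and $y'-ty$ are opposite, so
\[
0=\omega(x'-tx,\,y'-ty)=1+t^2-t\,\omega(x',y)-t\,\omega(x,y')\ge(1-t)^2 .
\]
Thus $t=1$.
\end{proof}

The proof of Theorem~\ref{thm:converse} uses the symmetry of the orbits to obtain~\eqref{eq:max}, and we do not know whether it can be dispensed with.

\begin{question}
Let $X=-X\subset\R^{2n}$, $n\ge2$, be smooth and strictly convex. Suppose that $X$ is surrounded by a star-shaped invariant hypersurface of $4$-periodic points. Must $X$ be homothetic to $X^\omega$?
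\end{question}

\end{document}
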